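\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\DeclareMathOperator{\dom}{dom}
\newcommand{\llex}{<_{\mathrm{lex}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{Strongly surjective Suslin trees from generic branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. T. Soukup proved that under $\diamondsuit^+$ some lexicographically ordered Suslin tree embeds into each of its uncountable suborders and maps monotonically onto each of its nonempty suborders. We give a short, self-contained proof of this result and of the isomorphism theorem behind it. At each limit level we continue exactly those branches which are generic over one countable model and belong to another; this makes the extension lemma of Hajnal, Nagy and L. Soukup unnecessary. We also give a short proof of the complementary theorem that all strongly surjective orders are countable under CH and Moore's axiom (A).
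\end{abstract}
\maketitle

\section{Introduction}

An uncountable linear order can resemble its suborders in two natural ways. It is \emph{minimal} if it embeds into every uncountable suborder. Following R. Camerlo, R. Carroy and A. Marcone \cite{ccm}, a linear order is \emph{strongly surjective} if it admits a nondecreasing map onto every nonempty suborder.

J. Baumgartner \cite{baum} proposed a construction of a minimal Suslin line from $\diamondsuit^+$, and its relevance to strong surjectivity was recognized in \cite{ccm}. After H. Lamei Ramandi found an error in that construction, D. T. Soukup \cite[Section 4]{soukup} proved that $\diamondsuit^+$ does give a Suslin tree whose lexicographic order has both properties. Since then, a minimal order has been obtained from $\diamondsuit$ \cite{cem} and a strongly surjective one from $\mathrm{MA}_{\aleph_1}$ \cite{pm}. These are Countryman lines, hence not Suslin, and we know of no other proof of Soukup's theorem.

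The hard step of his proof is to add a limit level to a countable tree so that prescribed antichains stay maximal and prescribed isomorphisms between subsets of the tree still extend. For this he quotes, without proof, a lemma of A. Hajnal, Zs. Nagy and L. Soukup \cite[Lemma 2.10]{hns}, whose argument he describes as delicate. A further lemma adapts it to the lexicographic order.

Our main goal, reached in Section \ref{sec:tree}, is to prove the full theorem without either lemma. No isomorphism is mentioned while our tree is being built. At a limit stage we take any two countable models $N\in M$ containing the relevant data, and continue \emph{all} branches that are $N$-generic and lie in $M$. This description of the continued branches passes to large subsets of the tree, and it is visibly invariant under isomorphisms in $N$. As a result, the required isomorphisms are produced by a recursion with a single rule. The models used at different levels need not be related, and the tree need not be constructed canonically.

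The overall plan remains that of \cite{soukup}, which credits it to \cite{hns}: guess a subset together with a club, and build the isomorphism along the club by canonical back-and-forth steps. The two halves of our limit rule are also classical when taken separately. Generic branches come from Jensen's construction of a Suslin tree (see \cite{dj}), and admitting all branches found in a countable model is the device used to get a Kurepa tree from $\diamondsuit^+$ (see \cite[Chapter II]{kunen}). Our contribution is the observation that together they do all the work of the extension lemmas.

Section \ref{sec:none}, which is independent of Section \ref{sec:tree}, treats the other principal result of \cite{soukup}: CH and axiom (A) of J. Moore \cite{moore} rule out uncountable strongly surjective orders. There, a short lemma on monotone maps replaces the analysis of surjections between lexicographically ordered trees. We end by recalling two questions.

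\subsection{Notation}

We write $f:L\onto K$ for a nondecreasing surjection and $\sum_{a\in A}K_a$ for an ordered sum.

Trees may have many minimal nodes and may split at limit levels. For a tree $T$, the symbols $T_\alpha$, $T_{<\alpha}$ and $T_{\le\alpha}$ have their usual meaning, $t\uhr\xi$ is the node $s\le_T t$ of height $\xi$, and $t^\uparrow=\{s:t<_T s\}$. An \emph{extension} of $t$ is any $s\ge_T t$. A set is \emph{open} if it is upward closed, and \emph{dense} if it contains an extension of every node. A \emph{branch} is a chain that meets every level. A subset $Y\subseteq T$ is a tree in the induced order, and $Y_{<\alpha}$ always refers to heights computed in $Y$.

\section{A Suslin tree isomorphic to its large subsets}\label{sec:tree}

We begin with the definitions. Two nodes are \emph{siblings} if they have the same strict predecessors. If $s,t$ are incomparable, then $\Delta(s,t)$ is the least $\xi$ with $s\uhr\xi\ne t\uhr\xi$; for this $\xi$, the two restrictions are siblings.

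A tree is \emph{doubly ordered} if every sibling class carries a linear order of type $\Q$. (In particular, it is $\omega$-branching in the sense of \cite{soukup}.) We then put $s\llex t$ if $s<_T t$, or if $s,t$ are incomparable and $s\uhr\Delta(s,t)$ precedes $t\uhr\Delta(s,t)$. A \emph{double isomorphism} is an isomorphism for both the tree order and $\llex$. Replacing two incomparable nodes by extensions does not change their lexicographic order. Hence a tree isomorphism between subsets of doubly ordered trees is a double isomorphism as soon as it preserves $\llex$ on each sibling class of its domain.

A set $Y\subseteq T$ is \emph{large} if every node above an element of $Y$ has an extension in $Y$. Its set $\min Y$ of minimal nodes, like its other sibling classes, is ordered by $\llex$.

A \emph{$\diamondsuit^+$-sequence} consists of countable sets $\mathcal S_\delta\subseteq\mathcal P(\delta)$, for $\delta<\omg$, such that each $W\subseteq\omg$ has a club $C$ with $W\cap\delta,\,C\cap\delta\in\mathcal S_\delta$ for all $\delta\in C$.

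\begin{theorem}[Soukup \cite{soukup}]\label{thm:main}
Assume $\diamondsuit^+$. There is a doubly ordered Suslin tree $T$ which is doubly isomorphic to every large $Y\subseteq T$ with $\min Y\cong\Q$.
\end{theorem}

Minimality and strong surjectivity will follow in Corollary \ref{cor:main}. We first need two elementary ZFC facts, versions of which are also used in \cite{soukup}. By a \emph{$\Q$-tree} we mean a doubly ordered tree of height $\omg$ with countable levels in which each node has extensions on all higher levels.

\begin{lemma}\label{lm:large}
Let $Y$ be a large subset of a Suslin $\Q$-tree $T$. Then every sibling class of $Y$ other than $\min Y$ has type $\Q$. If also $\min Y\cong\Q$, then $Y$ is a $\Q$-tree.
\end{lemma}

\begin{proof}
The levels of $Y$ are antichains of $T$, so they are countable. Each $y\in Y$ has uncountably many extensions in $Y$, and therefore has extensions on all higher levels of $Y$.

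Let $K$ be a sibling class of $Y$ whose set $c$ of predecessors in $Y$ is nonempty. Suppose that $t\le_T y\in K$ and $t$ is strictly above all of $c$. Then every $T$-sibling $t'$ of $t$ has an extension in $K$. Indeed, by largeness $t'$ has a minimal extension in $Y$, and the $Y$-predecessors of this extension are the elements of $Y$ strictly below $t'$, which form the set $c$.

Taking $t=y$, we see that $K$ has elements on both sides of $y$. Given $y\llex z$ in $K$, take $t=y\uhr\Delta(y,z)$ and a sibling $t'$ between $t$ and $z\uhr\Delta(y,z)$; this gives an element of $K$ between $y$ and $z$. So $K\cong\Q$.
\end{proof}

\begin{lemma}\label{lm:bf}
Let $S,R$ be $\Q$-trees and $\delta<\omg$.
\begin{enumerate}
\item $S_{<\delta}$ and $R_{<\delta}$ are doubly isomorphic.
\item Let $\gamma<\delta$ be a limit ordinal and $\pi:S_{<\gamma}\to R_{<\gamma}$ a double isomorphism. Suppose that a branch $b$ of $S_{<\gamma}$ is bounded in $S$ iff $\pi[b]$ is bounded in $R$. Then $\pi$ extends to a double isomorphism $S_{<\delta}\to R_{<\delta}$.
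\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to find a bijection $p:S_\delta\to R_\delta$ preserving $\llex$ and $\Delta$, for then $x\uhr\xi\mapsto p(x)\uhr\xi$ is as required. We go back and forth, starting from any pair. By symmetry, we only have to add a given $x\in S_\delta\setminus\dom p$ to the domain of a finite nonempty partial map $p$ that preserves $\llex$ and $\Delta$.

Let $\xi$ be the maximum of $\Delta(x,a)$ over $a\in\dom p$, and let $A$ be the set of those $a$ where it is attained. The assignment $a\uhr\xi\mapsto p(a)\uhr\xi$, for $a\in A$, is a well-defined increasing map between finite sets of siblings. As sibling classes have type $\Q$, we can extend it to an increasing map by sending $x\uhr\xi$ to a further sibling $r$. Let $p(x)\in R_\delta$ extend $r$. This treats the pairs $x,a$ with $a\in A$ correctly. For the remaining pairs, fix $a\in A$. Any $a'\in\dom p\setminus A$ splits from $a$ below level $\xi$, where $x$ agrees with $a$ and $p(x)$ agrees with $p(a)$. So the pair $x,a'$ is treated correctly because $a,a'$ was.

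(2) If $b$ is a bounded branch of $S_{<\gamma}$, then the nodes above $b$ form a $\Q$-tree, and so do the nodes above $\pi[b]$. Apply (1) to each such pair of trees, with the ordinal $\varepsilon$ satisfying $\gamma+\varepsilon=\delta$, and add the resulting maps to $\pi$.
\end{proof}

Now we can build the tree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a $\diamondsuit^+$-sequence and a well order $\prec$ of $H(\aleph_2)$. A \emph{model} is a countable elementary submodel of $(H(\aleph_2),\in,\prec)$. Recall that a countable element of a model is also a subset of it.

We construct a $\Q$-tree $T$ on the set $\omg$, using the next $\omega$ ordinals for each new level. Level $0$ is a copy of $\Q$, and each node receives a copy of $\Q$ as its immediate successors. At a limit $\delta$, choose models $N_\delta\in M_\delta$ such that $\mathcal S_\delta$ and the doubly ordered tree $T_{<\delta}$ belong to $N_\delta$. Call a branch $b$ of a tree $P\in N_\delta$ \emph{$\delta$-good} if
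\[
b\in M_\delta\quad\text{and}\quad b\text{ meets every dense open subset of $P$ that belongs to }N_\delta.
\]
Form $T_\delta$ by putting a copy of $\Q$ on top of each $\delta$-good branch of $T_{<\delta}$.

This level is countable since $M_\delta$ is. Moreover, every $t\in T_{<\delta}$ lies on a $\delta$-good branch. To see this, work in $M_\delta$, where $N_\delta$ is countable, and choose a chain above $t$ that meets the dense open sets from $N_\delta$ one at a time. These include $T_{<\delta}\setminus T_{<\alpha}$ for each $\alpha<\delta$, so the downward closure of the chain is a branch. This completes the construction.

The tree is Suslin for the usual reason. Given a maximal antichain $A$, there is a limit $\delta$ such that $T_{<\delta}=\delta$ and $A\cap\delta$ is a maximal antichain of $T_{<\delta}$ belonging to $\mathcal S_\delta$. Every $\delta$-good branch of $T_{<\delta}$ meets the upward closure of $A\cap\delta$, so $A\subseteq\delta$. Since every node splits, there are no uncountable chains either.

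Let $Y\subseteq T$ be large with $\min Y\cong\Q$. By Lemma \ref{lm:large}, $Y$ is a $\Q$-tree. Hence there is a club $D$ of limit ordinals $\delta$ such that $T_{<\delta}=\delta$, $Y_{<\delta}=Y\cap\delta$, and $Y\cap\delta$ is large in $T_{<\delta}$. Apply $\diamondsuit^+$ to $\{2\alpha:\alpha\in Y\}\cup\{2\alpha+1:\alpha\in D\}$ and intersect the resulting club with $D$. We get a club $C\subseteq D$ with
\begin{equation}\label{eq:guess}
T_{<\delta},\ Y_{<\delta},\ C\cap\delta\in N_\delta\qquad\text{for all }\delta\in C.
\end{equation}
The point of the proof is that, on $C$, the tree $Y$ obeys the rule by which $T$ was built.

\begin{claim}\label{clm:key}
For $\delta\in C$, a branch $c$ of $Y_{<\delta}$ is bounded in $Y$ iff it is $\delta$-good.
\end{claim}

\begin{proof}
Let $b$ be the downward closure of $c$ in $T$. Heights in $Y$ do not exceed heights in $T$, so $b$ is a branch of $T_{<\delta}$. By largeness, $c$ is bounded in $Y$ iff $b$ is bounded in $T$, that is, iff $b$ is $\delta$-good.

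As $c=b\cap Y_{<\delta}$, we have $b\in M_\delta$ iff $c\in M_\delta$. Also, $b$ and $c$ meet the same open subsets of $T_{<\delta}$. So it remains to see that, in $N_\delta$, the dense open subsets of $Y_{<\delta}$ are exactly the traces of the dense open subsets of $T_{<\delta}$. Every such trace is dense open because $Y_{<\delta}$ is large in $T_{<\delta}$. Conversely, a dense open $E\subseteq Y_{<\delta}$ is the trace of the dense open set
\[
\{t\in T_{<\delta}:\text{every extension of $t$ in $Y_{<\delta}$ belongs to }E\}.\qedhere
\]
\end{proof}

Define maps $\pi_\delta$ by recursion on $\delta\in C$:
\begin{center}
$\pi_\delta$ is the $\prec$-least double isomorphism $T_{<\delta}\to Y_{<\delta}$ that extends $\pi_\gamma$ for all $\gamma\in C\cap\delta$.
\end{center}
We check that there is always such a map. At $\min C$ use Lemma \ref{lm:bf}(1), and at limit points of $C$ take the union. Now suppose that $\pi_\delta$ has been defined. The recursion up to and including $\delta$ is definable in $(H(\aleph_2),\in,\prec)$ from the three parameters in \eqref{eq:guess}, so $\pi_\delta\in N_\delta\subseteq M_\delta$. Therefore $\pi_\delta$ and its inverse send $\delta$-good branches to $\delta$-good branches. By the construction and Claim \ref{clm:key}, these are exactly the bounded branches on both sides. So Lemma \ref{lm:bf}(2) extends $\pi_\delta$ to the next point of $C$.

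Thus $\bigcup_{\delta\in C}\pi_\delta$ is a double isomorphism from $T$ onto $Y$.
\end{proof}

For the corollary we decompose a suborder as in \cite{soukup}. We then map a separate copy of $T$ onto each summand, much as is done for Countryman lines in \cite[Section 3]{pm}.

\begin{cor}[\cite{soukup}]\label{cor:main}
If $\diamondsuit^+$ holds, then some lexicographically ordered Suslin tree is both minimal and strongly surjective.
\end{cor}

\begin{proof}
Take $T$ from Theorem \ref{thm:main} and a nonempty $X\subseteq T$. The nodes $t$ for which $X\cap t^\uparrow$ is either empty or dense in $t^\uparrow$ form a dense open set. Since $T$ is Suslin, this set contains a level $T_\alpha$. The singletons from $T_{\le\alpha}$ and the sets $t^\uparrow$ for $t\in T_\alpha$ partition $T$ into countably many $\llex$-convex pieces. Hence
\[
X=\sum_{a\in A}K_a,
\]
where $A$ is countable and each $K_a$ is a singleton or a dense subset of some $t^\uparrow$. In the second case $K_a$ is large, and $\min K_a\cong\Q$ by Lemma \ref{lm:large} applied to $\{t\}\cup K_a$; so $K_a\cong T$. If $X$ is uncountable then this case occurs, which proves minimality.

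Since $\sum_{a\in A}\Q\cong\Q$, we can write $T_0=\sum_{a\in A}I_a$ with every $I_a\cong\Q$. Let $U_a$ be the upward closure of $I_a$. Then $T=\sum_{a\in A}U_a$, and $U_a\cong T$ by Theorem \ref{thm:main}. Mapping each $U_a$ onto $K_a$ by a constant map or an isomorphism gives $T\onto X$.
\end{proof}

This order is an Aronszajn line, as is any lexicographically ordered Aronszajn tree \cite{tod}. It is also ccc: every nonempty open interval contains a set $t^\uparrow$, so disjoint intervals give rise to an antichain.

\section{When all strongly surjective orders are countable}\label{sec:none}

Call a tree \emph{Hausdorff} if distinct nodes of the same limit height have distinct sets of predecessors. For each limit $\delta<\omg$ fix a cofinal $C_\delta\subseteq\delta$ of type $\omega$. Moore's axiom (A) is a uniformization principle, consistent with CH by \cite[Theorem 1.9]{moore}. We use only its special case for constant colourings:

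\begin{quote}
For every Hausdorff Aronszajn tree $R$ and $g:\omg\to2$, there are an uncountable downward closed $S\subseteq R$ and $\varphi:S\to\omega$ such that, whenever $u\in S$ has limit height $\delta$, we have $\varphi(u\uhr\xi)=g(\delta)$ for all but finitely many $\xi\in C_\delta$.
\end{quote}

The next result is proved from CH and (A) in \cite[Section 5]{soukup}.

\begin{theorem}\label{thm:none}
If $\mathfrak c<2^{\aleph_1}$ and \textup{(A)} holds, then every strongly surjective linear order is countable. In particular, this conclusion is consistent with CH.
\end{theorem}

As in \cite{moore,soukup}, we play (A) against the weak diamond of K. Devlin and S. Shelah \cite{ds}: if $\mathfrak c<2^{\aleph_1}$, $|Z|\le\mathfrak c$ and $F:Z^{<\omg}\to2$, then there is $g:\omg\to2$ such that $\{\delta:F(h\uhr\delta)\ne g(\delta)\}$ is stationary for every $h:\omg\to Z$. (The usual form has $Z=2$; to get this one, code each element of $Z$ by a block of $\omega$ bits.)

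We also use two basic facts from \cite[Section 2]{ccm}: a strongly surjective order $L$ contains no copy of $\omg$ or its reverse, and $|L|\le\mathfrak c$. By the first, every subset of $L$ has a countable cofinal and a countable coinitial subset.

For $D\subseteq L$, say that $y,z\in L\setminus D$ are \emph{$D$-equivalent} if no point of $D$ lies between them. The following lemma is a local form of the counting argument in \cite[Section 3]{soukup}.

\begin{lemma}\label{lm:code}
Let $L$ be strongly surjective. There is a function $r(X,d)$, defined for nonempty $X\subseteq L$ and $d\in L$ and taking at most $\mathfrak c$ values, with the following property. If $D\subseteq L$ and $r(X,d)=r(X',d)$ for all $d\in D$, then every point of $X\setminus D$ is $D$-equivalent to a point of $X'\setminus D$.
\end{lemma}

\begin{proof}
Fix maps $f_X:L\onto X$. Let $r(X,d)$ be the restriction of $f_X$ to a countable set that includes a cofinal subset of $\{x:f_X(x)<d\}$ and a coinitial subset of $\{x:f_X(x)>d\}$. There are at most $\mathfrak c$ countable partial maps from $L$ to $L$.

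Given $y=f_X(x)\notin D$, put $y'=f_{X'}(x)$. If $y<d\in D$, then some $a\ge x$ in the domain of $r(X,d)$ has $f_X(a)<d$, and so $y'\le f_{X'}(a)=f_X(a)<d$. Symmetrically, $y>d$ implies $y'>d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Suppose that $L$ is uncountable and strongly surjective. A countable $D\subseteq L$ has only countably many equivalence classes. Otherwise, take a set of $\aleph_1$ pairwise inequivalent points. By Lemma \ref{lm:code}, the map $X\mapsto(r(X,d))_{d\in D}$ is injective on its nonempty subsets, so $2^{\aleph_1}\le\mathfrak c$.

Choose distinct $d_\alpha\in L$ for $\alpha<\omg$ and let $D_\alpha=\{d_\xi:\xi<\alpha\}$. We form the standard tree $R$ of complementary intervals (see \cite{tod}). Its nodes are the pairs $(\alpha,I)$ where $I$ is a $D_\alpha$-equivalence class of $\{d_\xi:\xi\ge\alpha\}$, and $(\alpha,I)\le_R(\beta,J)$ iff $\alpha\le\beta$ and $J\subseteq I$. The levels are nonempty and countable, and $R$ is Hausdorff because $D_\delta=\bigcup_{\alpha<\delta}D_\alpha$ at limits.

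If $(\alpha,I_\alpha)_{\alpha<\omg}$ were a branch, we could recursively pick $\alpha_\nu$ for $\nu<\omg$ with $d_{\alpha_\nu}\in I_{\alpha_\mu+1}$ for all $\mu<\nu$. The points $d_{\alpha_\nu}$ lying to the left of $I_{\alpha_\nu+1}$ would form an increasing sequence and the others a decreasing one. One of these would be uncountable, which is impossible. So $R$ is Aronszajn.

For each $g:\omg\to2$, take $S_g\subseteq R$ and $\varphi_g$ from (A). Choose a point of $I$ for each $(\alpha,I)\in S_g$, and let $X_g$ be the uncountable set of chosen points. Let $E_g$ be the club of limit $\delta$ such that all points chosen for nodes of height below $\delta$ lie in $D_\delta$. For $\delta\in E_g$, any $y\in X_g\setminus D_\delta$ was chosen for a node of height at least $\delta$, so the node of $R_\delta$ given by the class of $y$ belongs to $S_g$. Put
\[
h_g(\alpha)=\bigl(r(X_g,d_\alpha),\ \varphi_g\uhr(S_g\cap R_\alpha)\bigr).
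\]
All these values lie in a single set $Z$ of size at most $\mathfrak c$.

Suppose that $\delta\in E_g\cap E_{g'}$ and $h_g\uhr\delta=h_{g'}\uhr\delta$. By Lemma \ref{lm:code}, some $D_\delta$-class meets both $X_g$ and $X_{g'}$, so there is $u\in S_g\cap S_{g'}$ of height $\delta$. As $\varphi_g$ and $\varphi_{g'}$ agree below $u$, we get $g(\delta)=g'(\delta)$.

Consequently, there is $F:Z^{<\omg}\to2$ with $F(h_g\uhr\delta)=g(\delta)$ for every $g$ and every $\delta\in E_g$. This contradicts weak diamond.
\end{proof}

\section{Open problems}

Our proof of Theorem \ref{thm:main} still needs the club to be guessed along with $Y$, as in \eqref{eq:guess}. It therefore does not settle the following questions, to which we know no answer.

\begin{prob}[\cite{pm}]
Can a strongly surjective Aronszajn line be constructed from $\diamondsuit$ alone?
\end{prob}

\begin{prob}[\cite{soukup}]
Is every strongly surjective order countable in the Cohen, Sacks or Miller model?
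\end{prob}

\end{document}
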